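\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{tikz}
\usepackage[colorlinks, linkcolor=blue, citecolor=blue]{hyperref}
\usepackage[margin=.9in]{geometry}

\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\flatpart}[2]{\fill[gray!25] (#1,-.3) rectangle (#2,.3);
  \draw[thick] (#1,.3)--(#2,.3) (#1,-.3)--(#2,-.3);}
\newcommand{\twistpart}[1]{\begin{scope}[shift={(#1,0)}]
  \fill[gray!25] (0,.3)--(.8,-.3)--(.8,.3)--(0,-.3)--cycle;
  \draw[thick] (0,.3)--(.3,.075) (.5,-.075)--(.8,-.3) (0,-.3)--(.8,.3);
  \end{scope}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

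\begin{document}

\title{Twisted bands and involutions of alternating links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Boyle's classification of the involutions of a prime non-split alternating link. Flypes preserve the twisted bands of a diagram, so a composition of flypes induces a permutation of a finite set. The classification follows by distributing the crossings of each band as symmetrically as this permutation allows.
\end{abstract}
\maketitle

\section{Introduction}
A link $L\subset S^3$ is \emph{alternating} if it can be drawn so that every strand passes alternately over and under. In this paper we give a short proof of Boyle's classification \cite{Boy21} of the \emph{involutions} of such a link, that is, the orientation-preserving diffeomorphisms of $S^3$ of order two which take $L$ to itself. An involution can be plainly visible in a diagram in three ways:
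\begin{enumerate}
\item as a half-turn about an axis perpendicular to the diagram,
\item as a half-turn about an axis lying in the diagram, or
\item as the antipodal map.
\end{enumerate}
The classification is Theorem \ref{thm:main} below. For $L$ prime and non-split, it says that some reduced alternating diagram displays the involution in one of these ways, apart from a family of nested or disjoint tangles which must each be flyped once.

Menasco and Thistlethwaite \cite{MT} showed that every symmetry of $L$ is a composition of flypes, and the problem is to control this composition. Boyle does so by minimizing a complexity, determining how pairs of flypes merge or commute, following the orbit of each flype, and inducting on their number; see also \cite{Boy19} for odd orders. We know of no other proof. For periods of order at least three, Costa and Quach Hongler \cite{CQ} work instead with the decomposition of a diagram due to Bonahon and Siebenmann \cite{BS,QW}, and use flypes to redistribute the crossings of its twisted bands.

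We borrow both the bands and the redistribution, and we need no relations among flypes. The proof has three steps.
\begin{enumerate}
\item A composition of flypes permutes a finite set of \emph{marks} on the diagram. If the permutation is trivial, the composition is isotopic to the identity.
\item If the permutation has order two, the crossings of each band can be arranged symmetrically with at most one left over. The leftover crossings give the flypes in the theorem, and the resulting map has order exactly two.
\item Unless $L$ is a torus link, such a map is not isotopic to the identity. This forces the permutation of an involution to have order two, after passing to an odd power.
\end{enumerate}
Because of the last step, we never have to decide which compositions of flypes are trivial. The substantial results we quote are the flyping theorem and Menasco's theorem on alternating links, both of which are also used in \cite{Boy21}. The part of the Bonahon--Siebenmann decomposition that we need is proved in Lemma \ref{lem:beads}.

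One term in the statement requires care. We call a diagram \emph{freely periodic} when it is invariant under the antipodal map, which is the property obtained in the proof of \cite[Lemma 3.4]{Boy21}. The two-tangle picture in \cite[Definition 2.5]{Boy21} is a special case, and Example \ref{ex:cubo} shows that the theorem would be false if only that case were allowed.

\subsection{Organization}
Section \ref{sec:basic} fixes conventions and describes the three visible involutions. Section \ref{sec:flype} constructs the bands and carries out the first step. Section \ref{sec:main} states the classification and carries out the other two.

\section{Visible Involutions}\label{sec:basic}
We write $S^3=\R^3\cup\{\infty\}$ and draw diagrams in $S^2=\{z=0\}\cup\{\infty\}$. A diagram is identified with the link that follows it in $S^2$ outside small crossing balls. Homeomorphisms are tame and preserve the orientation of $S^3$, though perhaps not that of the link, and isotopies are through maps of pairs. The \emph{symmetry group} of $L$ consists of the isotopy classes of self-homeomorphisms of $(S^3,L)$. Let $\rho_x,\rho_y,\rho_z$ be the half-turns about the coordinate axes.

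\begin{definition}
An \emph{isomorphism} of diagrams is a homeomorphism of $S^3$ which matches their projection spheres, crossing balls and links. It is allowed to turn $S^2$ over.
\end{definition}

By the Alexander trick, an isomorphism of connected diagrams is determined up to isotopy by its effect on half-edges. An automorphism which fixes one half-edge and the orientation of $S^2$ fixes every half-edge.

\begin{definition}\label{def:basic}
A diagram with an involution is \emph{intravergent}, \emph{transvergent} or \emph{freely periodic} if, in suitable coordinates, the involution is respectively $\rho_z$, $\rho_y$ or the antipodal map $p\mapsto -p/|p|^2$. We call these three cases \emph{basic}. The first two terms also apply to tangles in a disk about the origin, with one end in each quadrant.
\end{definition}

\begin{lemma}\label{lem:basic}
An automorphism of a connected diagram which permutes the half-edges with order two is isotopic to a basic involution. The same holds for a diagram in a sphere with holes, provided that it is connected once the boundary circles are added and that each circle is preserved. If there is a hole, the involution is not antipodal.
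\end{lemma}
\begin{proof}
Cap off the holes and make the map simplicial on a barycentric subdivision of $S^2$. It then has order two on $S^2$, so by Ker\'ekj\'art\'o's theorem \cite{CK} it is conjugate to a half-turn, a reflection or the antipodal map. The last of these preserves no disk. Extending to $S^3$ so as to preserve orientation gives the three basic involutions.
\end{proof}

\section{Flypes and Bands}\label{sec:flype}
In this section we find a structure on a diagram that all flypes preserve. We first fix a model for a flype.

\begin{definition}\label{def:flype}
Let $B\subset B^+$ be the balls of radii $1$ and $2$ about the origin. Let $\varphi$ rotate the sphere of radius $s$ about the $x$-axis through an angle which changes monotonically from $\pm\pi$ for $s\le1$ to $0$ for $s\ge2$. Suppose that $B$ contains a tangle $T$, and that in the \emph{shell} $B^+\setminus B$ the link consists of two radial segments on the right and the $\varphi$-preimages of two radial segments on the left. The left strands form a crossing $c$, and we write $c+T$ for the tangle in $B^+$. Then $\varphi$ takes $c+T$ to $\rho_xT+c$. A \emph{flype} is a map which has this form in suitable coordinates.
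\end{definition}

\begin{theorem}[Menasco \cite{Men}]\label{thm:men}
A reduced alternating diagram is connected and prime if and only if its link is non-split and prime. In that case the link is hyperbolic unless it is a torus link $T(2,n)$.
\end{theorem}

Here a diagram is \emph{prime} if no circle meeting it in two points has crossings on both sides. For the rest of the section, all diagrams are reduced alternating diagrams of a prime non-split link other than $T(2,n)$.

For a set $A$ of crossings of such a diagram $D$, let $d(A)$ be the number of edges leaving $A$. Let $e(A,X)$ be the number of edges joining disjoint sets $A$ and $X$. Since $d(A)$ is even and $D$ is connected and prime, $d(A)\geq4$ for every non-empty proper subset $A$. If $d(A)=4$, then $A$ and its complement are connected, so a circle meeting $D$ in four points separates them. We call such a set a \emph{tangle}. Dividing a tangle into two non-empty sets $X,Y$ cuts at least two edges inside it, because $4+2e(X,Y)=d(X)+d(Y)\ge8$.

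\begin{definition}
Two tangles \emph{overlap} if each of them and its complement meets both the other and its complement. A \emph{bead} is a tangle which overlaps no tangle. A \emph{necklace} is a partition of the crossings into tangles $A_1,\dots,A_k$, with $k\ge3$ and indices mod $k$, such that $e(A_i,A_{i+1})=2$ for all $i$. The part $A_i$ \emph{splits} if it is the disjoint union of two tangles, one receiving both edges from $A_{i-1}$ and the other both edges from $A_{i+1}$.
\end{definition}

The next proof is the usual counting argument for minimum edge cuts; compare \cite{DKL}.

\begin{lemma}\label{lem:beads}
Let $A_1,\dots,A_k$ be a necklace.
\begin{enumerate}
\item A part is a bead if and only if it does not split. Hence repeated splitting refines any necklace to a necklace of beads.
\item If all parts are beads then, up to complements, the beads of $D$ are the tangles which lie in some $A_i$ and overlap no tangle contained in that $A_i$.
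\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $A_1$ splits, the union of $A_2$ with the adjacent half of $A_1$ overlaps $A_1$. Conversely, suppose that $X$ overlaps $A_1$. Apply the identity
\[
d(A_1\cap X)+d(A_1\cup X)+2e(A_1\setminus X,X\setminus A_1)=d(A_1)+d(X)=8
\]
to $X$ and to its complement. It shows that $A_1\cap X$ and $A_1\setminus X$ are tangles, and that no edge leaving $A_1$ joins $X$ to its complement. These two tangles share two edges, so each sends two edges out of $A_1$. If $A_1$ does not split, each sends one edge to $A_2$ and one to $A_k$. Then $X$ divides all three of $A_k,A_1,A_2$, giving the contradiction $d(X)\ge6$.

(2) Since $A_i$ is a bead, a tangle which divides $A_i$ lies in $A_i$ or has its complement there. So a tangle in $A_i$ is a bead exactly when it overlaps no tangle in $A_i$. It remains to consider a bead $X$ which is a union of parts. Choose adjacent parts, one in $X$ and one outside. Their union overlaps $X$ unless $X$ or its complement is a single part.
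\end{proof}

For each complementary pair of beads with at least two crossings apiece, draw the circle separating them. Beads do not overlap, so these circles can be made disjoint. The system is unique up to isotopy of $(S^2,D)$, since a circle is determined by the four edges it meets and the order of the circles along an edge by inclusion of beads. Make the circles the equators of disjoint \emph{spheres}, which cut $S^3$ into \emph{pieces}.

By Lemma \ref{lem:beads}(2), a necklace of beads determines a piece, which we call a \emph{band}. It is bounded by the spheres around the parts with more than one crossing, and it contains the other parts. There is at least one such sphere because the link is not $T(2,n)$. A cycle with doubled edges has only one embedding in $S^2$, so a band looks like Figure \ref{fig:band}. The two strands running from one sphere to the next are the long sides of a \emph{ribbon}, with one half twist for each crossing. As $D$ is alternating, all half twists in a band have the same handedness.

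\begin{figure}[ht]
\begin{tikzpicture}
\flatpart{-1.5}{1}\twistpart{1}\flatpart{1.8}{2.1}\twistpart{2.1}
\flatpart{2.9}{4.9}\twistpart{4.9}\flatpart{5.7}{8.2}
\draw[fill=white] (0,0) circle (.7);
\draw[fill=white] (3.9,0) circle (.7);
\draw[fill=white] (6.7,0) circle (.7);
\node at (0,0) {$A_1$};\node at (3.9,0) {$A_4$};\node at (6.7,0) {$A_6$};
\end{tikzpicture}
\caption{The band of a necklace of six beads; the two ends of the picture are joined. The shaded ribbons have $2$, $1$ and $0$ crossings.}
\label{fig:band}
\end{figure}

\begin{definition}
A homeomorphism $D\to D'$ is \emph{tidy} if it matches the spheres, their equators and the ribbons, restricts to an isomorphism on each piece that is not a band, and preserves the number and handedness of the half twists in each band.
\end{definition}

\begin{lemma}\label{lem:tidy}
Every isomorphism and every flype is isotopic to a tidy map.
\end{lemma}
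\begin{proof}
Isomorphisms preserve beads, so for them this is the uniqueness of the circles. Consider a flype of $c+T$, and let $R$ be the rest of the diagram. If $T$ has no crossings, the flype is isotopic to an isomorphism. The same is true if $R$ has none, since composing with $\rho_x$ exchanges the roles of $T$ and $R$.

Otherwise $\{c\},T,R$ is a necklace, which we refine to a necklace of beads. The flype turns some parts over and moves $c$ to another place in the cyclic order. It preserves the edges inside each part, and the division of the four outgoing edges into two pairs. The criteria in Lemma \ref{lem:beads} involve nothing else, so the old and new diagrams have the same beads. We may therefore use the images of the old spheres as the new ones. The flype moves each piece rigidly, except for the band of this necklace. There it takes ribbons to ribbons, transferring one half twist from the left of $T$ to the right.
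\end{proof}

We call a composition of these tidy isomorphisms and flypes a \emph{move}. A flype across one sphere of a band passes a crossing from a ribbon to the next. So moves can distribute the crossings of each band among its ribbons in any way we like.

Subdivide the edges of $D$ where they meet the spheres. A \emph{mark} is a half-edge of the resulting graph which is not attached to a crossing of a band. Every piece contains marks, and a move $D\to D$ permutes the finite set of marks.

\begin{lemma}\label{lem:flat}
Suppose a move $g:D\to D'$ takes each ribbon to a ribbon with the same number of crossings. Then $g$ is isotopic to a tidy isomorphism with the same effect on marks. In particular, a move $D\to D$ which fixes every mark is isotopic to the identity.
\end{lemma}
\begin{proof}
On each sphere, $g$ either preserves or exchanges the upper and lower hemispheres. It makes the same choice on all boundary spheres of a piece that is not a band. It also makes the same choice at both ends of a ribbon, because the face of the ribbon pointing up at one end points up at the other exactly when the number of crossings is even. So the choice is the same everywhere. Turning $D'$ over if necessary, we assume that $g$ preserves upper hemispheres, and hence the boundary orientations of the equators.

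Define an isomorphism $h:D\to D'$ equal to $g$ on the spheres and outside the bands. Each ribbon has the same twisting as its image under $g$, so $h$ extends over the twist regions, taking each ribbon to that image. In each band it then extends over the two remaining faces, and over the balls above and below $S^2$.

Now $h^{-1}g$ is the identity outside the bands and preserves each ribbon. Isotope it to be the identity on the ribbons, and then near them and the spheres. In a band, the ribbons join the balls around the beads into an unknotted solid torus, so what remains of the band is a solid torus disjoint from the link. A homeomorphism of a solid torus which fixes the boundary pointwise is isotopic to the identity rel boundary. Thus $g$ is isotopic to $h$.

Finally, if $g$ fixes every mark then it preserves every ribbon, and the resulting automorphism $h$ fixes every half-edge.
\end{proof}

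\section{The Classification}\label{sec:main}
We now define the two replacements of \cite[Figures 7 and 8]{Boy21}, state the theorem, and prove it.

\begin{definition}\label{def:replace}
Take an alternating diagram with an involution $\sigma$. Suppose that, in suitable coordinates, the diagram meets $B^+$ in a crossingless tangle and $\sigma$ acts on $B^+$ as $\rho\in\{\rho_z,\rho_y\}$. A \emph{replacement} substitutes $c+T$ for this tangle, where $T$ is invariant under $\rho\rho_x$ and the result is alternating. It also substitutes $\sigma\varphi$ for $\sigma$. The replacement has \emph{type A} if $\rho=\rho_z$, so that $T$ is transvergent, and \emph{type B} if $\rho=\rho_y$, so that $T$ is intravergent. Later replacements may be made inside $B$ or outside $B^+$.
\end{definition}

The map $\sigma\varphi$ preserves the new link, since it takes $c+T$ first to $\rho_xT+c$ and then to $c+\rho\rho_xT=c+T$. Let $\psi$ be defined like $\varphi$ with all angles halved. Since $\rho$ reverses the $x$-axis, we have $\sigma\psi\sigma=\psi^{-1}$, and therefore
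\begin{equation}\label{eq:half}
\sigma\varphi=\sigma\psi^2=\psi^{-1}\sigma\psi .
\end{equation}
So $\sigma\varphi$ has order exactly two and is conjugate to $\sigma$.

Following \cite[Definition 2.1]{Boy21}, we compare involutions in the symmetry group. Thus a diagram $D$ with an involution $\sigma$ is a \emph{diagram for} $(L,\tau)$ if some homeomorphism $(S^3,L)\to(S^3,D)$ conjugates $\tau$ to a map isotopic to $\sigma$.

\begin{theorem}[{\cite[Theorem 4.2]{Boy21}}]\label{thm:main}
Let $\tau$ be an involution of a prime non-split alternating link $L$, or any element of order two in its symmetry group. Then $(L,\tau)$ has a reduced alternating diagram of one of two kinds:
\begin{enumerate}
\item an intravergent, transvergent or freely periodic diagram, or
\item a diagram obtained from an intravergent or transvergent one by finitely many replacements of types A and B.
\end{enumerate}
\end{theorem}

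\begin{remark}\label{rem:conj}
If $L$ is not $T(2,n)$, the involution $\tau$ is in fact conjugate to that of the diagram. Each of the two preserves a complete hyperbolic metric on the link complement, by geometrization of the quotient (see \cite{BLP}), and Mostow--Prasad rigidity then shows that isotopic involutions are conjugate. We use this only in the next example and corollary.
\end{remark}

\begin{example}\label{ex:cubo}
The edges of a cuboctahedron form four hexagonal great circles. Make this $12$-crossing diagram alternating. Antipodal crossings are three steps apart along each hexagon, so the antipodal map exchanges over-strands with under-strands and preserves the link. One checkerboard graph is the cube, which is simple and $3$-connected. Hence the diagram is prime, and its only tangles are single crossings and their complements. By Theorem \ref{thm:mt} below, it is the only reduced alternating diagram of its link. It does not consist of two identical tangles and two further crossings, and by \eqref{eq:half} and Remark \ref{rem:conj} a free involution cannot arise from a half-turn by replacements. So Definition \ref{def:basic} cannot be narrowed to the two-tangle picture.
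\end{example}

The application to free involutions in \cite{Boy21} was deduced from that picture, but it remains true.

\begin{corollary}[{\cite[Corollary 4.5]{Boy21}}]
If a prime non-split alternating link admits a free involution, then its number of components is even.
\end{corollary}
\begin{proof}
The knots $T(2,n)$ with $n$ odd have no free involution \cite{Har}, and the other links $T(2,n)$ have two components. In all remaining cases, Theorem \ref{thm:main}, Remark \ref{rem:conj} and \eqref{eq:half} give an antipodally invariant alternating diagram. Its checkerboard coloring is determined by its crossings and so is invariant too. The image of the diagram in $\R P^2$ is therefore zero in $H_1(\R P^2;\Z/2)$. An invariant component contributes the generator and an exchanged pair contributes zero, so the number of invariant components is even.
\end{proof}

The proof of Theorem \ref{thm:main} uses the following two known results.

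\begin{theorem}[{Menasco--Thistlethwaite \cite[Main Theorem]{MT}}]\label{thm:mt}
Every homeomorphism $(S^3,D)\to(S^3,D')$ between connected, prime, reduced alternating diagrams is isotopic to a composition of flypes and isomorphisms.
\end{theorem}

The second is a case of a theorem of Borel; see \cite{CR}, and \cite{Sta} for its use on diagrams without flypes. We recall the argument.

\begin{lemma}\label{lem:borel}
An involution of a hyperbolic link is not isotopic to the identity.
\end{lemma}
\begin{proof}
Otherwise it has a lift to the universal cover $\R^3$ of the complement which commutes with the deck group. The square of this lift is a central deck transformation, so it is trivial. By Smith theory \cite[Chapter III]{Bre}, the fixed set of the lift is non-empty and $\Z/2$-acyclic. As the lift preserves orientation, this set is a line. The deck group acts freely and properly on the line and so is cyclic, a contradiction.
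\end{proof}

\begin{proposition}\label{prop:two}
Let $D$ be as in Section \ref{sec:flype}, and let $g:D\to D$ be a move which permutes the marks with order two. After conjugation by a move, $g$ is isotopic to the involution of a diagram as in Theorem \ref{thm:main}.
\end{proposition}
\begin{proof}
Note that $g^2$ preserves every ribbon. Conjugating by a move lets us choose how the crossings of each band are distributed among its ribbons, and we choose as follows.
\begin{itemize}
\item If $g$ exchanges two bands, copy the distribution of one to the other.
\item If $g$ preserves a ribbon of a band, put all the crossings of the band in one such ribbon.
\item If $g$ preserves a band with an even number of crossings but none of its ribbons, divide the crossings equally between two ribbons exchanged by $g$.
\end{itemize}
Let $P_1,\dots,P_l$ be the remaining bands. Each is invariant, has an odd number of crossings, and has no invariant ribbon.

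Join up the long sides of the ribbons of $P_i$ by the arcs of the equators which are not ends of these ribbons. Since the number of half twists is odd, the result is a single closed curve running twice around the band. If $g$ preserved its orientation, then $g$ would shift the long sides by a rotation of order at most two, and would preserve every ribbon. So $g$ acts as a reflection on the cyclic sequence of ribbons and spheres. Having no invariant ribbon, it preserves two of the spheres, and at each one it exchanges the two adjacent ribbons.

Each of these two spheres bounds a ball on the side away from $P_i$. Fix one piece of $D$ as a base, and let $B_i$ be one of the two balls which does not contain it. Divide the crossings of $P_i$ between the two ribbons meeting $B_i$, leaving one extra crossing $c_i$ next to $B_i$. Enlarge $B_i$ within $P_i$ to a ball $B_i^+$ in which the diagram is $c_i+T_i$. The shells $B_i^+\setminus B_i$ lie in different bands, and no $B_i$ contains the base. So any two of the enlarged balls are disjoint, or one lies in the inner ball of the other. Call the components of the complement of the shells \emph{layers}.

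Let $F$ be the composition of the flypes in the balls $B_i^+$, innermost first. Then $gF^{-1}$ takes each ribbon to one with the same number of crossings. By Lemma \ref{lem:flat}, $g$ is isotopic to $\sigma=rF$ for a tidy isomorphism $r$, and $\sigma$ acts on the marks as $g$ does. In particular, $\sigma$ preserves each $B_i$. Also $r$ takes the crossing created by the $i$th flype to $c_i$, so we may assume that $\sigma$ preserves each $B_i^+$.

Now $\sigma$ restricts to an automorphism of each layer. Its square fixes the marks there and the orientation of $S^2$, so it fixes every half-edge of the layer. By Lemma \ref{lem:basic}, we may choose $r$ so that $\sigma$ is a basic involution on each layer. If $l=0$, we are done.

Otherwise none of these involutions is antipodal. On $\partial B_i^+$, the map $\sigma$ exchanges the left pair of ends with the right pair, so it acts as some $\rho\in\{\rho_z,\rho_y\}$. On the shell it is the flype followed by an isomorphism, which we may take to be $\rho$. Hence it acts on $\partial B_i$ as $\rho\rho_x$. Fill the holes $B_j^+$ of every layer with crossingless tangles. The outermost layer becomes an intravergent or transvergent alternating diagram, and the layer just inside $\partial B_i$ becomes an alternating tangle invariant under $\rho\rho_x$. Putting these tangles back, outermost first, is a sequence of replacements which produces $D$ and $\sigma$.
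\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose first that $L$ is not $T(2,n)$, and let $D$ be a reduced alternating diagram of $L$. By Theorem \ref{thm:men} and Lemma \ref{lem:borel}, $\tau$ has order two in the symmetry group. By Theorem \ref{thm:mt} and Lemma \ref{lem:tidy}, it is isotopic to a move $g:D\to D$. Odd powers of $g$ are also isotopic to $\tau$, so we may assume that $g$ permutes the marks with order $2^k$ for some $k$. Lemma \ref{lem:flat} shows that $k\geq1$.

The move $g^{2^{k-1}}$ permutes the marks with order two. By Proposition \ref{prop:two} and \eqref{eq:half}, it is isotopic to a map of order exactly two, so by Lemma \ref{lem:borel} it is not isotopic to the identity. But all even powers of $g$ are isotopic to the identity. Hence $k=1$, and Proposition \ref{prop:two} applies to $g$ itself.

Finally, let $L=T(2,n)$, drawn as a closed $2$-braid along a great circle of $S^2$. A flype of this diagram only slides a half twist along the braid and is isotopic to an isomorphism. By Theorem \ref{thm:mt}, $\tau$ is isotopic to an automorphism. The automorphisms are generated by the rotation $t$ through one crossing, the half-turn $\alpha$ about the great circle, and the half-turn $\beta$ about a perpendicular great circle of $S^2$ through a crossing. A screw motion along the braid shows that $t\alpha$ is isotopic to the identity. Since $\alpha$ and $\beta$ commute, $\tau$ is isotopic to the identity or to one of the basic involutions $\alpha$, $\beta$, $\alpha\beta$. The class of the identity also contains a basic involution, namely $(t\alpha)^n$ for odd $n$ and $(t\alpha)^{n/2}$ for even $n$.
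\end{proof}

\end{document}
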